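# Reflecting n-queens configurations exist for every n other than 2, 3 and 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1963 Slater conjectured that, for every n ∉ {2, 3, 6}, the integers 1, …, n can be paired with n+1, …, 2n so that the 2n sums and differences of the pairs are distinct. Klarner showed that such pairings are the same as reflecting n-queens configurations. Dai and Kelly proved that they exist for all sufficiently large n. We prove the conjecture in full, by an explicit construction for every n ≥ 28.

## 1. Introduction

A *reflecting n-queens configuration* is a placement of n mutually non-attacking queens on an n × n board, where diagonal moves are reflected in an extra strip of squares above the first row.

Write σ(c) for the row of the queen in column c. Its two diagonals meet the line of the strip at positions c − σ(c) and c + σ(c). So a configuration is the same as a permutation σ of {1, …, n} such that

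> the 2n numbers c − σ(c) and c + σ(c), for 1 ≤ c ≤ n, are all distinct.

We call such a permutation a *solution of order n*, and write it as the word σ(1), …, σ(n). Pairing σ(c) with n + c gives Slater's formulation.

**Previous results.**

- Slater [8] noted that there is no solution for n = 2, 3, 6, and conjectured that there is one for every other n.
- Klarner [4] gave the chessboard formulation and solutions for n = 4, 5, 7, 8.
- Sebastian [7] found solutions for 9 ≤ n ≤ 27. The numbers of solutions for n ≤ 23 are recorded in [5].
- Dai and Kelly [2] proved that a solution exists for all sufficiently large n. Their proof is probabilistic, uses the rainbow matching lemma of Glock, Munhá Correia and Sudakov [3], and gives no explicit threshold.

To my knowledge the theorem of Dai and Kelly is the strongest previous result, and they state the remaining cases as an open problem. See also the survey [1]. We settle all remaining cases.

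**Theorem.** *A reflecting n-queens configuration exists if and only if n ∉ {2, 3, 6}.*

What is new is an explicit solution for every n ≥ 28, which can be written down in O(n) arithmetic operations. The only results used without proof are those of Klarner and Sebastian for n ≤ 27.

Our solutions consist of five or six arithmetic progressions with difference ±3 and a bounded number of further entries. Section 2 shows that a suitable solution of order n, called a *seed*, inflates to a solution of order n + 36k for every k ≥ 0. Section 3 gives a seed in each residue class modulo 36, with the data needed to check it by hand. This leaves seven orders n ≥ 28, which are treated in Section 4.

## 2. Inflation

A *run* x..y is the arithmetic progression from x to y with difference 3 (ascending) or −3 (descending). It may have just one term.

A permutation is in *standard form* if its word is divided into consecutive blocks

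P, A, B, Q, C, R, X, D, S, E, T

of the following kinds.

- A is a descending run.
- C and E are ascending runs.
- B is one ascending run, or is *split* into two ascending runs B₁, B₂. The same applies to D.
- P, Q, R, X, S, T are possibly empty lists of *single entries*.

A *piece* is one of these runs or single entries. We regard a piece as a set of squares (r, c), where r is the entry and c is its position in the word.

### Speeds

We assign a pair (u, v), called the *row speed* and *column speed*, to each single entry and to both ends of each run.

| Single entry in | P | Q | R | X | S | T |
|---|---|---|---|---|---|---|
| (u, v) | (9,0) | (9,3) | (9,4) | (3,4) | (9,7) | (9,9) |

| Run | A | B | C | D | E |
|---|---|---|---|---|---|
| first end | (3,0) | (3,1) | (6,3) | (0,4) | (0,7) |
| last end | (0,1) | (9,3) | (9,4) | (9,7) | (6,9) |

If B is split, the last end of B₁ and the first end of B₂ both get (6,2). If D is split, the last end of D₁ and the first end of D₂ both get (6,6). A run with one term is still regarded as having two ends.

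To *inflate by* an integer t ≥ 0, move each single entry and each end of a run from (r, c) to (r + ut, c + vt), and fill in each run between its new ends.

This is well defined. Along a run, v increases by some integer g ≥ 1. Meanwhile u increases by 3g if the run is ascending, and decreases by 3g if it is descending. So the run gains gt terms and keeps its direction.

### Strands

Each piece Y has two *strands*,

Y⁻ = {c − r : (r, c) ∈ Y} and Y⁺ = {c + r : (r, c) ∈ Y}.

They are arithmetic progressions. For an ascending run, Y⁻ has *step* 2 and Y⁺ has step 4. For the descending run A, the strand A⁻ has step 4 and A⁺ has step 2. We assign step 4 to the strands of a single entry.

Under inflation, an end of Y⁻ moves by (v − u)t and an end of Y⁺ moves by (v + u)t. For a strand U, let λ(U)t and μ(U)t be the displacements of its lower and upper ends. The values of λ and μ appear in the headings of Tables 2 and 3.

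Two strands are *incongruent* if they lie in different residue classes modulo the greatest common divisor of their steps. A strand U *precedes* a strand V if

max U < min V and μ(U) ≤ λ(V).

**Definition.** A *seed* is a permutation in standard form with the following two properties.

1. In each residue class modulo 3, list the pieces whose entries lie in that class, in increasing order of their entries. Then the row speed is 0 at the low end of the first piece and 9 at the high end of the last piece. Where two consecutive pieces meet, their row speeds agree.
2. For any two of its strands, either they are incongruent or one precedes the other.

**Lemma 1.** *If there is a seed of order n, then there is a solution of order n + 36k for every integer k ≥ 0.*

*Proof.* Inflate the seed by t = 4k.

*Columns.* The pieces occupy consecutive intervals of columns. By the tables of speeds, the column speed is 0 at the left end of the word and 9 at the right end, and it agrees wherever two consecutive pieces meet. Hence the inflated pieces occupy consecutive intervals that partition {1, …, n + 9t}.

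*Rows.* Fix a residue class modulo 3. The pieces in this class divide its members in {1, …, n} into consecutive segments. By property 1, the least member stays fixed, the greatest increases by 9t, and adjacent ends of consecutive segments move by the same amount. Hence the inflated pieces partition the members of this class in {1, …, n + 9t}.

So the inflated word is a permutation of {1, …, n + 9t}.

*Sums and differences.* The numbers within one inflated strand are distinct. Every end of a strand moves by a multiple of 4, and the steps do not change. So incongruent strands stay incongruent, and hence disjoint. If U precedes V, then

max U + μ(U)t < min V + λ(V)t,

so these two inflated strands are also disjoint. By property 2, all the inflated strands are pairwise disjoint.

The inflated permutation is therefore a solution of order n + 9t = n + 36k. ∎

**Example.** The seed of order 25 below gives, for t = 0, 4, 8, …, this solution of order 25 + 9t:

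(6+3t)..3, (9+3t)..(12+6t), (19+6t)..(25+9t), (15+6t)..(24+9t), 2..(23+9t), 1..(16+6t).

## 3. A seed in every residue class modulo 36

Each line of Table 1, read from left to right, is a word in standard form.

**Table 1. The seeds.**

|n|P|A|B|Q|C|R|X|D|S|E|T|
|-|-|-|-|-|-|-|-|-|-|-|-|
|13||2..2|8..11||9..12||5|1..13||3..6||
|14||2..2|8..14||12..12||5|1..13||3..9||
|15|13|2..2|8..14||12..12||5|1..10|15|3..9||
|25||6..3|9..12, 19..25||15..24|||2..23||1..16||
|29||8..2|14..29||19..28||11|1..16, 21..27||3..18||
|31||8..2|14..29||21..30||11|1..31||3..18||
|32||8..2|14..32||24..30||11|1..31||3..21||
|33|31|8..2|14..32||24..30||11|1..28|33|3..21||
|34|31|8..2|14..32||24..30||11|1..28|33|3..21|34|
|37||10..1|13..19, 26..32||22..37|||3..33|35|2..23|36|
|38||11..2|14..35||25..37|||3..36|38|1..22||
|39||11..2|14..35||25..37|||3..36|38|1..22|39|
|40||11..2|14..32|39|25..37|||3..36|38|1..22|35, 40|
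|42|35, 38|11..2|14..32|39, 42|28..34|41||3..30|40, 33, 37|1..25|36|
|43||12..3|15..24, 31..43||27..42|||2..41||1..28||
|44||12..3|15..42||28..37|44||2..41|43, 40|1..25||
|45||12..3|15..45||31..37|44||2..41|43, 40|1..28||
|47||14..2|20..47||31..46||17|1..28, 33..45||3..30||
|52|46, 49|14..2|20..50||36..45|52|17|1..43|48, 51|3..33||
|53|43, 46, 49|14..2|20..50||36..45|52|17|1..40|48, 53, 51|3..33||
|54||16..1|19..49|54|36..51|||3..33, 38..47|53, 50, 52|2..35||
|55|51|16..1|19..49|54|36..48|55||3..33, 38..47|53, 50, 52|2..35||
|56||16..1|19..52||36..54|||2..50|56, 53, 55|3..33||
|57||17..2|20..56||40..55|||3..51|57, 54|1..37||
|58|50|17..2|20..47|58, 53|39..45|56, 51||1..52|48, 57, 54|3..36|55|
|59||16..1|19..55||39..51|58||2..53|57, 54|3..36|59, 56|
|60|50, 53|18..3|21..60||40..58|||2..47|59, 56|1..37||
|62||18..3|21..60||40..58|||2..56|62, 59, 61|1..37||
|63||18..3|21..63||43..58|||2..56|62, 59, 61|1..40||
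|64|61|18..3|21..63||43..49|64, 55, 58||2..56|62, 59, 52|1..40||
|66||20..2|26..62||42..66||23|1..55|64, 61, 65, 58|3..39||
|71|67|20..2|26..68||48..63|70|23|1..64|69|3..45|66, 71|
|72|68, 63|20..2|26..65|72|48..60|71, 66|23|1..64|69|3..45|70, 67|
|77||22..1|25..73||51..69|76||2..71|77, 74|3..48|75, 72|
|82|71|24..3|27..81||55..67|82, 73, 76||2..68|80, 77, 70, 74, 79|1..52||
|84||26..2|32..80||54..84||29|1..70|83, 76, 79, 73, 82|3..51||

**Lemma 2.** *Every line of Table 1 is a seed of the stated order.*

*Proof.* Sort the entries of a line by their residue modulo 3. In increasing order, the three classes begin with the following pieces, where X is omitted if it is empty.

| Type of line | One class | Another class | The third class |
|---|---|---|---|
| no split | A, X, B | E, C | D |
| B split | A, B₁, C | E, B₂ | D |
| D split | A, X, B | D₁, C | E, D₂ |

In every line these three chains start at 1, 2 and 3 in some order, and proceed in steps of 3 without gaps. The numbers up to n that remain after the chains end are exactly the entries of P, Q, R, S and T. So the word is a permutation.

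In each chain the row speeds agree at the joins and go from 0 to 9. All remaining entries have row speed 9. This proves property 1.

For property 2, Tables 2 and 3 list all strands of each line. They are obtained by computing c − r and c + r at the single entries and at the ends of the runs. The notation x:y means the strand with least element x and greatest element y. Strands in one cell are listed in increasing order. The two strands of an entry of S go in one table or the other according to their parity.

**Table 2. Strands with the parity of A⁻.** The strands C⁻, A⁺, E⁻ have step 2, and the others have step 4. A single number in the line λ:μ means that λ = μ.

|n|P⁻|R⁻|C⁻|A⁻|S⁻|T⁻|X⁻|A⁺|E⁻|X⁺|E⁺|P⁺|C⁺|R⁺|S⁺|T⁺|
|-|-|-|-|-|-|-|-|-|-|-|-|-|-|-|-|-|
|**λ:μ**|−9|−5|−5:−3|−3:1|−2|0|1|1:3|3:7|7|7:15|9|9:13|13|16|18|
|13|||−7:−5|−1:−1|||1|3:3|7:9|11|15:19||13:17||||
|14|||−7:−7|−1:−1|||1|3:3|5:9|11|15:23||17:17||||
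|15|−12||−6:−6|0:0|||2|4:4|6:10|12|16:24|14|18:18||||
|25|||−13:−7|−5:−1||||5:7|9:19||21:41||23:35||||
|29|||−15:−9|−7:1|||3|5:9|11:21|25|27:47||29:41||||
|31|||−17:−11|−7:1|||3|5:9|13:23|25|29:49||31:43||||
|32|||−17:−13|−7:1|||3|5:9|11:23|25|29:53||35:43||||
|33|−30||−16:−12|−6:2|||4|6:10|12:24|26|30:54|32|36:44||||
|34|−30||−16:−12|−6:2||0|4|6:10|12:24|26|30:54|32|36:44|||68|
|37|||−21:−11|−9:3|−7|1||5:11|13:27||31:59||33:53||63|73|
|38|||−20:−12|−10:2|−8|||6:12|16:30||32:60||38:54||68||
|39|||−20:−12|−10:2|−8|0||6:12|16:30||32:60||38:54||68|78|
|40|||−20:−12|−10:2|−8|0, 4||6:12|16:30||32:60||38:54||68|74, 80|
|42|−36, −34|−22|−16:−12|−8:4|−10, −2|6||8:14|16:32||34:66|36, 40|44:52|60|64, 70|78|
|43|||−23:−13|−11:1||||7:13|15:33||35:71||41:61||||
|44||−25|−19:−13|−11:1|−9, −5|||7:13|19:35||37:69||43:55|63|75, 77||
|45||−25|−19:−15|−11:1|−9, −5|||7:13|17:35||37:73||47:55|63|75, 77||
|47|||−25:−15|−13:3|||5|7:15|17:35|39|41:77||47:67||||
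|52|−47, −45|−29|−23:−17|−11:5|||7|9:17|19:39|41|45:85|47, 51|55:67|75|||
|53|−46, −44, −42|−28|−22:−16|−10:6|−12, −8||8|10:18|20:40|42|46:86|44, 48, 52|56:68|76|88, 94||
|54|||−27:−17|−15:5|−13, −9|||7:17|19:41||45:89||55:75||91, 93||
|55|−50|−30|−24:−16|−14:6|−12, −8|||8:18|20:42||46:90|52|56:72|80|92, 94||
|56|||−29:−17|−15:5|−13, −9|||7:17|23:43||49:89||55:79||97, 99||
|57|||−30:−20|−16:4|−14, −10|||8:18|20:44||46:94||60:80||98, 100||
|58|−49|−33, −27|−23:−19|−15:5|−13, −9, −5|3||9:19|21:43||49:93|51|59:67|75, 79|91, 99, 101|113|
|59||−33|−27:−19|−15:5|−13, −9|−1, 3||7:17|21:43||49:93||59:75|83|99, 101|115, 117|
|60|−51, −49||−29:−17|−15:5|−13, −9|||11:21|23:47||49:97|51, 55|63:87||103, 105||
|62|||−31:−19|−17:3|−15, −11|||9:19|25:49||51:99||61:85||107, 109||
|63|||−31:−21|−17:3|−15, −11|||9:19|23:49||51:103||65:85||107, 109||
|64|−60|−38, −30, −28|−24:−20|−16:4|−14, −10, −2|||10:20|24:50||52:104|62|66:74|82, 86, 90|102, 108, 110||
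|66|||−37:−21|−19:5|−13, −5||7|9:21|27:51|53|57:105||63:95||111, 117||
|71|−66|−40|−34:−24|−18:6||0, 4|8|10:22|24:52|54|58:114|68|72:92|100||136, 142|
|72|−67, −61|−41, −35|−31:−23|−17:7||1, 5|9|11:23|25:53|55|59:115|65, 69|73:89|97, 101||139, 141|
|77||−43|−37:−25|−21:7|−19, −15|1, 5||9:23|27:57||63:123||77:101|109|133, 135|149, 151|
|82|−70|−48, −40, −38|−34:−26|−22:6|−20, −16, −8|||12:26|30:64||66:134|72|84:100|108, 112, 116|132, 138, 140||
|84|||−47:−27|−25:7|−15, −7||9|11:27|33:65|67|71:135||81:121||139, 149||

**Table 3. Strands of the other parity.** The strands B⁻, D⁻ have step 2, and the others have step 4. For a split block, the range λ:μ is divided between its two strands at −4 for B⁻, at 8 for B⁺, at 0 for D⁻, and at 12 for D⁺.

|n|Q⁻|B⁻|S⁻|D⁻|B⁺|D⁺|Q⁺|S⁺|
|-|-|-|-|-|-|-|-|-|
|**λ:μ**|−6|−6:−2|−2|−2:4|4:12|4:16|12|16|
|13||−8:−6||−2:6|10:14|8:24|||
|14||−10:−6||−2:6|10:18|8:24|||
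|15||−9:−5|−3|1:7|11:19|9:21||27|
|25||−18:−14, −8:−6||−4:10|12:16, 24:32|14:42|||
|29||−20:−10||−4:0, 4:14|18:38|16:36, 42:50|||
|31||−20:−10||−6:14|18:38|16:56|||
|32||−22:−10||−6:14|18:42|16:56|||
|33, 34||−21:−9|−7|−3:15|19:43|17:53||59|
|37||−22:−18, −12:−8||−6:14|18:26, 34:42|20:60|||
|38, 39||−23:−9||−7:15|19:47|21:65|||
|40|−27|−21:−9||−7:15|19:43|21:65|51||
|42|−27, −25|−19:−7|−5|−1:17|21:45|23:59|53, 57|69|
|43||−30:−22, −16:−10||−8:18|20:32, 40:56|22:74|||
|44||−28:−10||−8:18|20:56|22:74|||
|45||−30:−10||−8:18|20:60|22:74|||
|47||−32:−14||−8:0, 4:22|26:62|24:60, 66:82|||
|52||−32:−12|−10, −8|−4:24|28:68|26:82||88, 92|
|53||−31:−11|−9|−1:25|29:69|27:79||93|
|54|−36|−32:−12|−10|−8:−2, 2:22|26:66|28:68, 74:86|72|94|
|55|−35|−31:−11|−9|−7:−1, 3:23|27:67|29:69, 75:87|73|95|
|56||−34:−12|−10|−8:24|26:70|28:92||100|
|57||−37:−13||−9:23|27:75|29:93|||
|58|−40, −34|−30:−12||−10:24|28:64|26:94|72, 76||
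|59||−36:−12||−10:24|26:74|28:96|||
|60||−38:−12||−2:28|30:82|32:92|||
|62||−40:−14|−12|−10:26|28:80|30:102||110|
|63||−42:−14|−12|−10:26|28:84|30:102||110|
|64||−41:−13||−9:27|29:85|31:103|||
|66||−42:−18|−14, −10|−6:30|34:82|32:104||112, 114|
|71||−45:−17|−15|−11:31|35:91|33:117||123|
|72|−48|−42:−16|−14|−10:32|36:88|34:118|96|124|
|77||−48:−16||−14:32|34:98|36:128|||
|82||−53:−17|−15, −11|−9:35|37:109|39:127||137, 143|
|84||−54:−22|−20, −14, −12|−8:38|42:106|40:132||140, 144, 146|

Suppose that U stands to the left of V in a line of one of these tables. The headings show that μ(U) ≤ λ(V), except for the following *special pairs*:

- A⁻ with a strand of S⁻ or T⁻;
- E⁺ with a strand of P⁺, C⁺ or R⁺;
- a strand of B⁺ with the first strand of D⁺;
- the last strand of D⁺ with a strand of Q⁺.

When D is not split, its one strand D⁺ is both first and last.

For each of the 36 orders, the following three facts can be read directly from the tables.

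- **(a)** All numbers in its line of Table 2 have one parity, and all numbers in its line of Table 3 have the other.
- **(b)** The two strands of each special pair, which both have step 4, lie in different classes modulo 4.
- **(c)** If U stands to the left of V in the same line, then either max U < min V, or both have step 4 and they lie in different classes modulo 4.

By (a), strands in different tables are incongruent. By (b), the strands of a special pair are incongruent. For any other pair, (c) shows that either the strands are incongruent or the left one precedes the right one. This proves property 2. ∎

## 4. Seven further orders

Three of the remaining orders come from the classical linear placements of queens on a torus (see Pólya [6] and the survey [1]).

**Lemma 3.** *Let N > 1 be odd, and suppose that i² ≡ −1 (mod N) for some integer i. Then there are solutions of orders N − 1 and N.*

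*Proof.* For 1 ≤ c ≤ N − 1, let σ(c) be the least positive residue of ic modulo N. This is a permutation.

Since (1 + i)(1 − i) ≡ 2, both 1 + i and 1 − i are units modulo N. So the sums c + σ(c) are distinct and nonzero modulo N, and the same holds for the differences c − σ(c).

Suppose that c + σ(c) = d − σ(d). Then (1 − i)d ≡ (1 + i)c ≡ (1 − i)ic, so d ≡ ic. Hence d = σ(c) and σ(d) = N − c. This gives d − σ(d) = c + σ(c) − N, a contradiction. So σ is a solution of order N − 1.

Setting σ(N) = N adds the difference 0 and the sum 2N. Both are multiples of N, so both are new. ∎

The choices (N, i) = (29, 12), (37, 6), (41, 9) give solutions of orders 28, 36 and 41.

**Lemma 4.** *There are solutions of orders 30, 35, 46 and 48.*

*Proof.* We list each word, followed by the differences c − σ(c) and the sums c + σ(c) in order of c. In each case the word is a permutation and the 2n listed numbers are distinct.

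**Order 30.**

- Word: 18, 20, 22; 2, 4, …, 16; 26, 29, 23, 30, 27, 24, 28, 25; 15, 13, …, 1; 21, 19, 17.
- Differences: −17, −18, −19; 2, 1, …, −5; −14, −16, −9, −15, −11, −7, −10, −6; 5, 8, …, 26; 7, 10, 13.
- Sums: 19, 22, 25; 6, 9, …, 27; 38, 42, 37, 45, 43, 41, 46, 44; 35, 34, …, 28; 49, 48, 47.

**Order 35.**

- Word: 28, 31; 8..2; 14..32; 24..30; 11; 1..25; 35, 33; 3..21; 34.
- Differences: −27, −29; −5, −1, 3; −8, −10, …, −20; −11, −13, −15; 5; 16, 14, …, 0; −9, −6; 25, 23, …, 13; 1.
- Sums: 29, 33; 11, 9, 7; 20, 24, …, 44; 37, 41, 45; 27; 18, 22, …, 50; 61, 60; 31, 35, …, 55; 69.

**Order 46.**

- Word: 12..3; 15..45; 31..37; 44; 2..38; 46, 43, 40; 1..28; 41.
- Differences: −11, −7, −3, 1; −10, −12, …, −30; −15, −17, −19; −25; 18, 16, …, −6; −13, −9, −5; 35, 33, …, 17; 5.
- Sums: 13, 11, 9, 7; 20, 24, …, 60; 47, 51, 55; 63; 22, 26, …, 70; 79, 77, 75; 37, 41, …, 73; 87.

**Order 48.**

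- Word: 14..2; 20..44; 22; 31..46; 17; 1..19; 42, 25, 28, 33, 36, 45, 39, 48; 3..30; 47.
- Differences: −13, −9, …, 3; −14, −16, …, −30; −7; −15, −17, …, −25; 5; 22, 20, …, 10; −12, 6, 4, 0, −2, −10, −3, −11; 35, 33, …, 17; 1.
- Sums: 15, 13, …, 7; 26, 30, …, 58; 37; 47, 51, …, 67; 39; 24, 28, …, 48; 72, 56, 60, 66, 70, 80, 75, 85; 41, 45, …, 77; 95. ∎

## 5. Proof of the Theorem

Listed by their residues 0, 1, …, 35 modulo 36, the orders in Table 1 are

72, 37, 38, 39, 40, 77, 42, 43, 44, 45, 82, 47,
84, 13, 14, 15, 52, 53, 54, 55, 56, 57, 58, 59,
60, 25, 62, 63, 64, 29, 66, 31, 32, 33, 34, 71.

By Lemmas 1 and 2, there is a solution of order n whenever n is at least the order of the seed in its residue class. The only n ≥ 28 that this does not cover are

28, 30, 35, 36, 41, 46, 48.

Lemmas 3 and 4 cover these. So a solution exists for every n ≥ 28.

The case n = 1 is trivial. Klarner [4] gave solutions for n = 4, 5, 7, 8, and Sebastian [7] gave solutions for 9 ≤ n ≤ 27.

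It remains to confirm Slater's three exceptions. A reflecting configuration is in particular an ordinary n-queens configuration, and none exists for n = 2 or 3. For n = 6 the ordinary configurations are 246135, 362514 and their reversals. In the first, 1 + σ(1) = 4 − σ(4) = 3. In the second, 1 + σ(1) = 5 − σ(5) = 4. Reversing a word does not affect whether it is a solution, so there is no solution of order 6. ∎
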